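\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\O{\mathcal O}
\def\N{\mathcal N}
\def\X{\mathcal X}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\T{\mathcal T}
\def\Y{\mathfrak Y}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\NN{\mathbb N}
\def\PP{\mathbb P}
\def\a{\alpha}
\def\hat{\widehat}
\def\td{\operatorname{td}}
\def\ch{\operatorname{ch}}
\def\tr{\operatorname{tr}}
\def\rk{\operatorname{rk}}
\def\dlog{\operatorname{dlog}}

\title{Integrality in intrinsic mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the structure constants of the Gross--Siebert mirror ring of a simple normal crossings pair $(X,D)$ are integers when $\pm(K_X+D)$ is nef, and also when $K_X+D$ is effective and supported on a nef effective boundary divisor. This covers all anticanonical pairs and all simple normal crossings degenerations of Calabi--Yau manifolds, whose intrinsic mirrors are therefore defined over $\ZZ$. The proof identifies each constant with a holomorphic Euler characteristic by means of Kawasaki's Riemann--Roch formula. As an application, we obtain Frobenius congruences for theta functions.
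\end{abstract}

\maketitle

\section*{Introduction}

The degree-2 Gromov--Witten invariant of the quintic 3-fold equals $609250+2875/8$. The fraction comes from double covers of lines, and it disappears once the curves carry three marked points: the structure constants of the quantum product are integers. In symplectic topology this has been understood since \cite{RT}. One perturbs the Cauchy--Riemann equation on the sphere, and the Calabi--Yau condition keeps multiply covered bubbles out of the count.

In \cite{GS}, M. Gross and B. Siebert construct the mirror of a Calabi--Yau degeneration, or of a log Calabi--Yau pair $(X,D)$, from a ring whose structure constants $N^A_{pqr}$ are 3-point invariants of another kind. They count {\em punctured} curves \cite{ACGS}, which may have a negative order of tangency with $D$ and so lie partly inside $D$. The count is virtual, the constants are rational numbers, and the mirror comes defined over $\QQ$. The introduction to \cite{GS} records it as unknown whether the constants are integers.

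K-theory offers a substitute for perturbations. On a proper moduli stack $M$ of virtual dimension $0$, Kawasaki's formula reads
\[ \chi(M;\O^{vir})=\deg\,[M]^{vir}+(\text{contributions of twisted sectors}). \]
The left side is an integer, so it is enough to show that curves with symmetries contribute nothing. We present the moduli space of punctured curves inside the zero fiber of a function $t$. The twisted sectors on which $t$ vanishes identically then cancel. On each of the others the quotient curves have too few moduli, and the virtual class is zero.

In this way we answer the question affirmatively for all simple normal crossings pairs with $\pm(K_X+D)$ nef, for all simple normal crossings degenerations of Calabi--Yau manifolds, minimal or not, and for log Calabi--Yau pairs whose boundary is the support of a nef effective divisor. Theorem 1 gives the exact hypothesis, and the remark after it says what is left out.

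Earlier integrality results go through a second construction of the ring. When $X-D$ is affine and contains a dense torus, S. Johnston \cite{Jo} identified the constants with the naive curve counts of S. Keel and T. Y. Yu \cite{KY}; see \cite{KWY} for such counts in the absence of a torus. For blow-ups of toric varieties, and in particular for cluster varieties, the ring is computed by an algorithmic scattering diagram \cite{AG, AB, GHKK}. In general no naive count is possible, since the constants can be negative \cite{GS}. The analysis of twisted sectors of stable map spaces goes back to Givental--Tonita \cite{GT}, and was applied to Gopakumar--Vafa numbers by Chou--Lee \cite{CL}.

\section{Structure constants}

Let $X$ be a smooth connected complex variety of dimension $n$, and $D=D_1+\cdots+D_m$ a simple normal crossings divisor. As in \cite{GS}, either $X$ is projective, or it has a projective log smooth map to an affine curve with one marked point, the {\em central fiber} over which lies in $D$. Put
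\[ K:=K_X+D,\qquad \Theta_X:=T_X(-\log D), \]
and let $s_i$ be the canonical section of $\O(D_i)$. Nefness and numerical equivalence $\equiv$ are tested on complete curves.

A {\em contact order} is a vector $r\in\NN^m$ together with a component of $\bigcap_{r_i>0}D_i$. We denote the open stratum of this component by $D_r^\circ$. Fix contact orders $p,q,r$ and a curve class $A$. We recall the definition of $N^A_{pqr}$ from \cite[\S3]{GS}, writing out the fiber products used there as functors on fine saturated log schemes.

Let $\mathsf M$ denote a log structure and $\overline{\mathsf M}$ its ghost sheaf. A section $\gamma$ of $\overline{\mathsf M}{}^{gp}$ defines a line bundle $\O(\gamma)$, which has a canonical section when $\gamma\ge0$, i.e.\ when $\gamma\in\overline{\mathsf M}$. On a log curve $C$, a section $\a$ of $\overline{\mathsf M}{}_C^{gp}$ is a piecewise linear function on the dual graph. Its slopes are integers, while its values $\a(v)$ and the edge lengths $\ell_e$ belong to the ghost group of the base. On the component $C_v$,
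\begin{equation}\label{restr}
\O(\a)|_{C_v}=\O(\a(v))\otimes\O\Big(\sum u_x\,x\Big),
\end{equation}
where $x$ runs over the special points and $u_x$ is the outgoing slope.

Let $\Y$ be the stack of the following data:
\begin{itemize}
\item a genus-0 log curve $C$ with marked points $x_0,x_1,x_2$;
\item functions $\a_1,\dots,\a_m$ with all $\a_i(v)\ge0$, and with slopes $-r_i$, $p_i$, $q_i$ on the three legs;
\item a ghost section $\delta\ge0$ on the base, whose canonical section is zero, such that $\a_i(v_0)=r_i\delta$ at the vertex $v_0$ carrying $x_0$;
\item an isomorphism $\O(\delta)\cong T_{x_0}C$.
\end{itemize}
The $\a_i$ form a punctured map to $[\CC^m/(\CC^\times)^m]$. When $r_i>0$, the canonical section of $\O(\a_i)$ is zero near $x_0$. The last two items trivialize $\O(\a_i)|_{x_0}=\O(r_i\delta)\otimes (T_{x_0}C)^{-r_i}$.

We orient edges away from $x_0$, and write $C_e$ for the part of $C$ beyond the edge $e$. By (\ref{restr}), the slope of $\a_i$ along $e$ is
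\begin{equation}\label{slope}
u_{e,i}=\epsilon_1p_i+\epsilon_2q_i-\deg\O(\a_i)|_{C_e},
\end{equation}
where $\epsilon_j=1$ if $x_j\in C_e$, and $\epsilon_j=0$ otherwise.

A {\em constraint} consists of a point $z\in D_r^\circ$ and non-zero vectors $e_i\in\O(D_i)|_z$, with $e_i=s_i(z)$ whenever $r_i=0$. (In \cite{GS} this is a morphism $B\mathbb G_m^\dagger\to\mathcal P(X,r)$.) Constraints form a torus bundle $\T\to D_r^\circ$ of total dimension $n$.

Given a constraint, let $M$ be the stack of objects of $\Y$ equipped with a stable map $f:C\to X$ of class $A$ and with isomorphisms $f^*\O(D_i)\cong\O(\a_i)$. We require that $f(x_0)=z$, that $x_1,x_2$ go to the prescribed components of strata, and that the isomorphisms match the canonical sections and take $e_i$ to the trivialization at $x_0$.

By \cite{GS}, $M$ is a proper Deligne--Mumford stack, $\Y$ has pure dimension $0$, and $M\to\Y$ has the perfect obstruction theory $R\pi_*f^*\Theta_X(-x_0)$, where $\pi$ is the universal curve. One puts
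\[ N^A_{pqr}:=\deg\,[M]^{vir}\quad\text{if }K\cdot A=0, \]
and $N^A_{pqr}:=0$ otherwise. The number does not depend on the constraint: the spaces $M$ form a proper family over $\T$, while $\Y$ stays the same.

\section{A digression}

We will need two general facts about virtual classes. In this section stacks are separated, Deligne--Mumford and of finite type, and Chow groups have complex coefficients.

Let $\X\subset\cP$ be a closed substack, and $\N$ a vector bundle on $\X$ whose dual surjects onto the conormal sheaf. For any $V\to\cP$, with $V_\X$ the preimage of $\X$, there is a Gysin map
\[ i^!:A_k(V)\to A_{k-\rk\N}(V_\X). \]
For integral $V$, the class $i^![V]$ is the term of the right dimension in $c(\N)\cap s(V_\X,V)$. The map commutes with proper push-forwards, flat pull-backs and Chern classes \cite{Fu, Man}.

\medskip

{\tt Lemma 1.} {\em If the image of $V$ in $\cP$ has dimension less than $\rk\N$, then $i^!=0$ on $A_*(V)$.}

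\medskip

{\tt Proof.} It suffices to show that $i^![V]=0$ for integral $V$. Let $B$ be the closure of the image. We may replace $B$ and $V$ by integral schemes which are proper, surjective and generically finite over them. By Raynaud--Gruson flattening, we can do this so that $V\to B$ becomes flat. Then $i^![V]$ is the flat pull-back of $i^![B]$, a class of negative dimension. $\Box$

\medskip

Next, let $Z$ be a connected open substack of a smooth proper quotient stack with projective coarse space. Let $t$ be a non-constant function on $Z$ whose zero divisor is a sum $Z_0=E_1+\cdots+E_N$ of smooth divisors, possibly repeated. Let $M\subset Z_0$ be a proper closed substack, with a bundle $\N$ as above of rank $\dim Z_0$.

A connected component $V$ of the inertia stack of $Z$ is called a {\em sector}. It is smooth and carries a tautological symmetry $g$, and it is {\em twisted} if $g\ne1$. Let $V_0\subset V$ be the zero scheme of $t$, and $V_M$ the preimage of $M$. On $V_M$ we have $\N=\N^{fix}\oplus\N^{mov}$. Since $g$ acts trivially on $V_0$, the dual of $\N^{fix}$ surjects onto the conormal sheaf of $V_M\subset V_0$. Denote the resulting Gysin map by $i_V^!$.

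\medskip

{\tt Lemma 2.} {\em Suppose that $i^!_V=0$ on $A_*(V_0)$ for every twisted sector $V$ on which $t$ is not identically zero. Then $\deg i^![Z_0]\in\ZZ$.}

\medskip

{\tt Proof.} We use the virtual Kawasaki formula of V. Tonita \cite{To}. It applies to a proper stack with a perfect obstruction theory, embedded into a smooth compact orbifold, and to a bundle $\mathcal L$ on that orbifold. It says that $\chi(\O^{vir}\otimes\mathcal L)$ is the integral of
\[ \frac{\ch\tr_g(\mathcal L)\ \td(T^{vir,fix})}{\ch\tr_g\Lambda_{-1}(T^{vir,mov})^*} \]
over the virtual class of the inertia stack, which is defined by the fixed part of the obstruction theory.

The stack $M_k=M\cap E_k$ has the obstruction theory $\N^*\to\Omega_{E_k}$. Put $\mathcal L_k=\O(-E_1-\cdots-E_{k-1})$. Applying the formula to each $M_k$, and grouping the terms by sectors of $Z$, we get
\[ \sum_k\chi(M_k;\O^{vir}\otimes\mathcal L_k)=\sum_V\deg\,(\gamma_V\cap i_V^!\beta_V), \]
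where
\[ \gamma_V=\frac{\td(T_V)\ \ch\tr_g\Lambda_{-1}(\N^{mov})^*}{\td(\N^{fix})\ \ch\tr_g\Lambda_{-1}N^*_{V/Z}},\qquad
\beta_V=\sum_k\ch\tr_g(\mathcal L_k)\cap b_k . \]
Here the classes $b_k\in A_*(V_0)$ account for the normal line of $E_k$:
\[ b_k=\begin{cases}(1-\ch\tr_g\O(-E_k))\cap[V]&\text{if $V$ maps into $E_k$,}\\[2pt]
\dfrac{1-e^{-E_k}}{E_k}\cap[V\times_ZE_k]&\text{otherwise.}\end{cases} \]

If $t=0$ on $V$, then $V_0=V$, and in $A_*(V)$ the first expression for $b_k$ is valid in both cases. The sum telescopes:
\[ \beta_V=(1-\ch\tr_g\O(-Z_0))\cap[V]=0, \]
because $t$ trivializes $\O(-Z_0)$. The other twisted sectors contribute zero by hypothesis. Finally, for $V=Z$ we have $\beta_Z=[Z_0]$ modulo classes of lower dimension, which $i^!$ kills, and $\gamma_Z$ begins with $1$. Hence the integer on the left equals $\deg i^![Z_0]$. $\Box$

\section{Formulations}

The product
\[ \vartheta_p\,\vartheta_q=\sum_{r,A}N^A_{pqr}\,Q^A\,\vartheta_r \]
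is shown in \cite{GS} to be commutative and associative, with unit $\vartheta_0$, in two situations.

\smallskip

(a) Either $K$ or $-K$ is nef. All contact orders are used.

\smallskip

(b) One is given an expression $K\equiv\sum a_iD_i$ with rational $a_i\ge0$. The component $D_i$ is called {\em good} if $a_i=0$, and {\em bad} otherwise. Only contact orders supported on good components are used.

\smallskip

In case (b) we will assume:

\smallskip

$(*)$ {\em There is a nef divisor $F=\sum b_iD_i$ with all $b_i\ge0$, and with $b_i>0$ for every bad $D_i$.}

\medskip

{\tt Theorem 1} (Integrality). {\em In case} (a), {\em and in case} (b) {\em under the assumption $(*)$, all structure constants $N^A_{pqr}$ are integers.}

\medskip

Let $\Lambda$ be a truncated integral Novikov ring. This means the quotient of the monoid algebra over $\ZZ$ of the monoid of curve classes chosen in \cite{GS} by a monomial ideal with finite complement. By Theorem 1, $R:=\bigoplus_r\Lambda\vartheta_r$ is a ring, and it is an integral form of the ring of \cite{GS}.

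\medskip

{\tt Corollary.} {\em The intrinsic mirror family, together with its theta basis, is defined and flat over $\Lambda$ in each of the following cases:}

(1) {\em $D$ is anticanonical;}

(2) {\em $X$ is a degeneration of manifolds with torsion canonical bundle, and $D$ is the reduced central fiber;}

(3) {\em $(X,D)$ is as in} (b), {\em and $D$ is the support of a nef effective divisor.}

\medskip

Indeed, (1) is an instance of (a), and (3) implies $(*)$. In (2), $K$ is numerically equivalent to a divisor supported on $D$. Adding a rational multiple of the central fiber gives an expression as in (b). The central fiber is numerically trivial, and so it can serve as $F$.

\medskip

{\tt Remark.} We do not decide the question for those non-minimal log Calabi--Yau pairs which violate $(*)$. The assumption enters only in the proof of (\ref{degzero}) below. We also do not treat the toroidal boundaries which \cite{GS} allows in case (a).

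\section{Frobenius congruences}

With integer structure constants, one can reduce the mirror ring modulo a prime. Consider case (b) with $(*)$, and suppose that $(X,D)$ is maximal in the sense of Assumption T of \cite{GS2}. Calling a stratum good if it is an intersection of good components, this means the following. Intersections of the $D_i$ are connected. There is a good stratum of dimension $0$. Good strata of dimension $1$ meet no bad components, and in each good stratum of higher dimension the good part of the boundary is connected. In the case of a degeneration, good strata have geometrically connected fibers over the base.

By Theorems B and C of \cite{GS2}, $R\otimes\QQ$ is then the ring of theta functions of a consistent wall structure. We use this through \cite[Theorem 3.24]{GHS}, in the following form. The cone complex of good contact orders is subdivided into closed $n$-dimensional cones, called chambers. For each chamber $\mathfrak u$, broken lines define a homomorphism of $\Lambda$-algebras from $R\otimes\QQ$ to Laurent polynomials,
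\[ \vartheta_p\mapsto\sum_{k\in\ZZ^n}c_p(k)\,x^k,\qquad c_p(k)\in\Lambda\otimes\QQ. \]
For $r\in\mathfrak u$, the coefficient of $\vartheta_r$ in any element equals the coefficient of $x^r$ in its image. In other words, $c_p(r)=\delta_{pr}$ for $r\in\mathfrak u$.

\medskip

{\tt Theorem 2.} {\em Under these assumptions, all $c_p(k)$ lie in $\Lambda$, and for every prime $l$}
\[ \vartheta_p^{\,l}\equiv\vartheta_{lp}\mod lR. \]

{\tt Proof.} Fix $p$ and $k$. Take $q$ so deep inside $\mathfrak u$ that $\mathfrak u$ contains $q+k$, and contains $q+k-k'$ whenever $c_p(k')\ne0$. Then the coefficient of $\vartheta_{q+k}$ in $\vartheta_p\vartheta_q$ is
\[ \sum_{k'}c_p(k')\,c_q(q+k-k')=c_p(k). \]
By Theorem 1 it lies in $\Lambda$.

Consequently the image of $\vartheta_p^l$ is congruent to $\sum c_p(k)^lx^{lk}$ modulo $l$. If $r=lk$ lies in $\mathfrak u$, then so does $k$, and $c_p(k)=\delta_{pk}$. Thus the coefficient of $\vartheta_r$ in $\vartheta_p^l$ is congruent to $\delta_{r,lp}$ for all $r\in\mathfrak u$. Every $r$ lies in some chamber. $\Box$

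\medskip

For cluster varieties this congruence was conjectured by Fock and Goncharov \cite{FG} and proved by T. Mandel \cite{Ma}. The second half of the proof follows his argument.

\section{An example}

Three marked points and a point constraint do not by themselves ensure integrality. Let $X$ be the $\PP^3$-bundle over $\PP^1$ whose toric divisors have classes $h$ (twice), $H$, and $H-h$ (three times). Let $L$ be the class of a line in a fiber, and $S=(H-h)^3$ the class of the negative section. Then $c_1\cdot L=4$ and $c_1\cdot S=-1$.

Work modulo $Q^{3S}$ in the toric mirror theorem \cite{CCIT}. The only term of the $I$-function which affects the mirror map is
\[ Q^{2S}\,\frac{(H-h)^3(H-h-\hbar)^3}{(h+\hbar)^2(h+2\hbar)^2}=-\frac{Q^{2S}}{4\hbar}\,S+O(\hbar^{-2}). \]
The term of degree $L+2S$ is divisible by $(H-h)^3$, and so has no component along $1$. Therefore $\langle pt\rangle_{L+2S}=\frac14\langle pt,S\rangle_L$, which gives
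\[ \langle H,H,pt\rangle_{L+2S}=1/4. \]

On the other hand, a general anticanonical divisor $D\subset X$ is smooth. The numbers $N^A_{pq0}$ are the relative invariants of $(X,D)$ with two tangency conditions and a point constraint. By Theorem 1 they are integers in all degrees.

\section{An ambient space}

We turn to the proof of Theorem 1. We may assume that $K\cdot A=0$, and that $D_i\cdot A=p_i+q_i-r_i$, since otherwise $M$ is empty.

Choose a very ample $H_0$ on $X$ such that all $H_i=H_0+D_i$ are very ample. These divisors embed $X$, as a locally closed subvariety, into a product $\PP$ of $m+1$ projective spaces. The bundle $\O(D_i)$ extends to $L_i=\O(H_i-H_0)$ on $\PP$. The sections $s_i$ lift the embedding to the total space $P$ of $\bigoplus L_i$, and $D$ is cut out by the coordinate hyperplanes of the fibers. Hence there is an exact sequence
\[ 0\to\Theta_X\to\Theta_P|_X\to N_{X/P}\to0. \]
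The log tangent bundle $\Theta_P$ is an extension of $T_\PP$ by $\O^m$. So on genus-0 curves $f^*\Theta_P(-x_0)$ has no $H^1$, and neither does $f^*N_{X/P}(-x_0)$.

Let $\X\subset\cP$ be the stacks of ordinary 3-pointed genus-0 stable maps, of all degrees, to $X$ and to $P$, with $f(x_0)=z$. The first is proper in each degree, and hence closed in the second. The dual of the bundle
\[ \N:=\pi_*f^*N_{X/P}(-x_0) \]
surjects onto its conormal sheaf. Let $W_d$ be the similar stack of degree-$d$ maps to $\PP$. It is smooth and proper, of dimension $c_1(\PP)\cdot d$, with normal crossings boundary. On maps to $X$ of class $A'$ and degree $d'$ we have
\begin{equation}\label{rank}
\rk\N=\dim W_{d'}+K\cdot A'.
\end{equation}

Now let $d$ be the degree of $A$. Over $W_d$, take the total space of the line bundle $T_{x_0}C$. Give it the log structure defined by the boundary and the zero section, and call $\delta$ the ghost section of the latter. Define the slopes $u_{e,i}$ by (\ref{slope}), with $f^*L_i$ in place of $\O(\a_i)$, and put
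\[ \a_i(v):=r_i\delta+\sum_{e\in[v_0,v]}u_{e,i}\,\ell_e . \]
Let $\hat Y$ represent the subfunctor on which all $\a_i(v)\ge0$. Locally it is obtained by replacing the free monoid on $\delta$ and the $\ell_e$ with the saturation of the monoid generated by these elements and the $\a_i(v)$. (For related descriptions of genus-0 punctured maps, see \cite{BNR}.) Thus $\hat Y$ is affine over $W_d$, and log smooth of dimension $\dim W_d+1$. Let $Y\subset\hat Y$ be the Cartier divisor pulled back from the zero section.

On the universal curve over $\hat Y$, the bundles $f^*L_i$ and $\O(\a_i)$ have the same degree on each component of each fiber. As the genus is $0$, there is a unique isomorphism between them which takes $e_i$ to the trivialization at $x_0$. The canonical sections then become
\[ s_i\in H^0(C,f^*L_i(r_ix_0)). \]
Denote by $\hat\cP$ the stack of points of $\coprod_{d'} W_{d'}$ equipped with such sections. It contains $\cP$ as a closed substack. We have obtained a map $\hat Y\to\hat\cP$ which takes $Y$ to $\cP$. In other words, off $Y$ the negative contact order at $x_0$ becomes an actual pole.

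Comparing the definitions, $Y$ is the open part of $\Y\times_{\mathfrak M_{0,3}}W_d$ on which the degrees of $f^*L_i$ and $\O(\a_i)$ agree. Here $\mathfrak M_{0,3}$ is the stack of prestable curves. So $Y$ is the analogue of $M$ for the target $P$, and $M$ is an open and closed part of $Y\times_\cP\X$. We delete the other parts from $\hat Y$.

The map $Y\to\Y$ is smooth with tangent bundle $\pi_*f^*\Theta_P(-x_0)$, and the obstruction theory of $M\to\Y$ is the complex $\pi_*f^*\Theta_P(-x_0)\to\N$. Therefore
\begin{equation}\label{model}
N^A_{pqr}=\deg i^![Y].
\end{equation}

\section{General constraints}

Let $w:C\to\PP^1$ be the stabilization of the 3-pointed curve, sending $x_1,x_2,x_0$ to $0,1,\infty$. It is an isomorphism on one component $C_o$. The {\em spine} consists of $C_o$ and the three chains joining it to the marked points. The rest of $C$ is a union of {\em tails}.

\medskip

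{\tt Lemma 3.} {\em Assume} (a) {\em or} (b), {\em and let the constraint be general. Then at every point of $M$, with ghost monoid $G$:}

(i) {\em $x_0$ lies on $C_o$;}

(ii) {\em every additive map $\xi:G\to\CC$ with $\xi(\delta)=0$ vanishes on the lengths of all edges of the spine.}

\medskip

A tropical counterpart of (i) appears in \cite{GS2}. The idea of controlling a dominant family of curves by pulling back a volume form is taken from \cite{KY}.

\medskip

{\tt Proof.} Cover the total space of the family $M$ over $\T$ by the images of finitely many smooth connected schemes $S$, over each of which $G$, the dual tree and all discrete data are constant. A general constraint is met only by those $S$ which dominate $\T$. So assume that $S\to\T$ is dominant. Since (i) and (ii) concern discrete data, we may shrink $S$ at will.

The log structure of $S$ is then $G\oplus\O_S^\times$, and its log cotangent bundle $\Omega_S$ is the sum of the ordinary one and $\O_S\otimes G^{gp}$. An additive map $\xi:G\to\CC$ defines a log vector field. It kills differentials of functions, and its value on $\dlog\lambda$ is $\xi$ of the ghost of $\lambda$. The same rule defines a log vector field $\xi$ on the family $C\to S$ away from the special points. Its image in the ordinary tangent bundle of $X$ is zero.

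\smallskip

We first find a section $\omega$ of $f^*\Omega^n_X(\log D)=f^*\O(K)$ which does not vanish at $x_0$. In case (a), $K\cdot A=0$ forces $K$ to have degree $0$ on all components, so the bundle is trivial on the fibers.

In case (b), put $a=\sum a_i\a_i\ge0$. It vanishes at $v_0$ and has slope $0$ on the legs. By (\ref{slope}), its slope $a_e=-K\cdot C_e$ on each edge is an integer. Let $C'$ be the largest connected subcurve containing $x_0$ at whose vertices $a=0$. Then $f^*\O(K)|_{C'}\cong\O(\sum a_ex_e)$, where $x_e$ are the nodes leaving $C'$, and the corresponding $a_e$ are positive. We take for $\omega$ the canonical section, extended by zero.

Let $\Phi$ be the image of $\omega$ among the log $n$-forms on the total space of $C$. Wherever $\Phi\ne0$, the log differential $df$ is surjective, and so
\begin{equation}\label{kernel}
\iota_\theta\Phi=0\ \Longrightarrow\ df(\theta)=0 .
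\end{equation}
The forms $\dlog w$ and $\dlog(1-w)$ give a basis of the relative log 1-forms on each fiber. Hence
\[ \Phi=\phi+\dlog w\wedge\phi_1+\dlog(1-w)\wedge\phi_2, \]
where $\phi,\phi_1,\phi_2$ are log forms on $S$. Put $y_1=w$, $y_2=1-w$, $y_0=1/w$, and $\phi_0=-\phi_1-\phi_2$. On the part of $C$ where $y_j=0$, we have
\[ \Phi=\phi+\dlog y_j\wedge\phi_j. \]
Write $\ell(v)\in G$ for the distance from $o$ to $v$.

\smallskip

{\em Claim. Suppose that $\phi\ne0$, $\iota_\xi\phi_j=0$, and $\iota_\xi\phi=-b\,\phi_j$ with $b\in\CC$. Then $\xi(\ell(v))=b$ for every vertex $v\ne o$ of the chain leading to $x_j$.}

\smallskip

Indeed, write $y_j=\lambda y$, where $\lambda\in\mathsf M_S$ lifts $\ell(v)$, and $y$ is a coordinate on $C_v$. On $C_v$ and on the tails attached to it,
\[ \Phi=\psi+\dlog y\wedge\phi_j,\qquad\text{where }\ \psi=\phi+\dlog\lambda\wedge\phi_j. \]
The forms $\psi$ and $\phi_j$ are not both zero, so $\Phi\neq0$ generically on $C_v$. Moreover, $\iota_\xi\psi=-c\,\phi_j$, where $c=b-\xi(\ell(v))$.

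Suppose that $f$ is non-constant on $C_v$. The field $\xi+c\,y\partial_y$ kills $\Phi$. Applying (\ref{kernel}) and projecting to the ordinary tangent bundle of $X$, we find $c=0$.

Suppose that $f$ is constant on $C_v$. By stability a tail is attached to $C_v$, and we can choose $\lambda$ so that it is attached at $y=1$. On this tail $y=1$ and $\Phi=\psi$, so $\Phi$ is killed by vertical vector fields. The tail has a component on which $f$ is non-constant, and so (\ref{kernel}) gives $\psi=0$. Then $\phi_j\ne0$ and $c\,\phi_j=0$. The claim is proved.

\smallskip

Now we evaluate $\Phi$ at $x_0$. Near $z$, take local coordinates on $X$ which include the $s_i$ with $r_i>0$. The constraint says that these pull back to $e_i(\tau/y_0)^{r_i}$, up to units equal to $1$ along $x_0$. Here $\tau\in\mathsf M_S$ lifts $\delta+\ell(v_0)$, and $e_i$ are the fiber coordinates of $\T$. The other coordinates restrict on $x_0$ to those of $z$. Hence
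\[ \Phi|_{x_0}=\nu+(\dlog\tau-\dlog y_0)\wedge\nu', \]
where $\nu,\nu'$ are ordinary forms on $S$. Up to a unit, $\nu$ is the pull-back of a local volume form from $\T$, and so $\nu\ne0$.

Thus $\phi=\nu+\dlog\tau\wedge\nu'$ and $\phi_0=-\nu'$. For every $\xi$,
\[ \iota_\xi\phi_0=0,\qquad\iota_\xi\phi=-\xi(\delta+\ell(v_0))\,\phi_0. \]
Take $\xi$ positive on $G-\{0\}$, and note that $\delta\ne0$. We see that $\phi\ne0$ if $\nu'\ne0$, while $\phi=\nu\ne0$ otherwise. If $v_0\ne o$, the claim would give $\xi(\delta)=0$. This proves (i).

Finally, let $\xi(\delta)=0$. Then $\xi(\a_i(o))=r_i\xi(\delta)=0$ for all $i$, so $df(\xi)=0$ on $C_o$, and $\iota_\xi\Phi=0$ there. It follows that $\iota_\xi\phi=\iota_\xi\phi_1=\iota_\xi\phi_2=0$. The claim with $b=0$ proves (ii). $\Box$

\section{Proof of Theorem 1}

Fix a general constraint. By Lemma 3(i), we may shrink $\hat Y$ to an open neighborhood of $M$ on which $x_0\in C_o$. There the coordinate $1/w$ trivializes $T_{x_0}C$, so that $Y$ is the zero divisor of a function $t$.

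Compactify $\hat Y$ projectively over $W_d$, and apply functorial resolution of singularities and principalization. We get a projective birational map $Z\to\hat Y$ such that $Z$, $t$ and the preimage of $M$ are as in Lemma 2. The cycle $[Z_0]$ pushes forward to $[Y]$. By (\ref{model}), it remains to check the hypothesis of that lemma.

Let $V$ be a twisted sector of $Z$ on which $t$ is not identically zero. We may assume that $V_M$ is non-empty. Since $Z\to W_d$ is representable, the symmetry $g$ is an automorphism of order $k>1$ of the stable maps $(C,f)$. It preserves the sections $s_i$. It fixes the marked points, and so it is the identity on $C_o$.

\medskip

{\tt The quotient curve.} The map $f$ and the sections $s_i$ descend to the family of prestable curves $\bar C=C/\langle g\rangle$. They descend further to its stabilization, because each $L_i$ is trivial on contracted components. This defines
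\[ \rho:V\to\hat\cP,\qquad\rho(V_0)\subset\cP. \]
A family of maps factors through $X$ if and only if its quotient does. So $V_M$ is the scheme-theoretic preimage of $\X$ in $V_0$. As in \cite{GT, Gi}, the invariant part of an index bundle is the index bundle on the quotient curve: $\N^{fix}=\rho^*\N$. Thus $i_V^!$ is the Gysin map of $\X\subset\cP$ taken along $\rho$.

Let $\bar d$ be the degree of the quotient maps, and $\bar A$ their class at a point of $V_M$. We will prove that
\begin{equation}\label{degzero}
K\cdot\bar A=0,
\end{equation}
and that the closure $B$ of the image of $(\rho,t):V\to\hat\cP\times\CC$ satisfies
\begin{equation}\label{dim}
\dim B\le\dim W_{\bar d}.
\end{equation}
This suffices. Indeed, $B$ is irreducible and $t$ does not vanish on it identically, so that $\dim\rho(V_0)<\dim W_{\bar d}$. By (\ref{rank}) and (\ref{degzero}), the last number is the rank of $\N$ along $\rho(V_M)$. Then $i_V^!=0$ by Lemma 1.

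\medskip

{\tt The degree.} Let $\Gamma$ be the dual tree of the generic curve of $V$. On the ghost monoid of $\hat Y$ at the image of the generic point, choose an additive map $\xi$ to $\NN$ which is positive on non-zero elements. Then $\xi(\delta)=0$, since $t\ne0$ there, and $\xi(\ell_e)>0$ for all edges of $\Gamma$. Compose $\xi$ with the generization map from a point of $V_M$, and apply Lemma 3(ii). We conclude that the spine of $\Gamma$ has no edges. So the generic curve consists of $C_o$, which carries all three marked points, and of tails.

In case (a), $K$ has degree $0$ on every component of a curve from $M$, and (\ref{degzero}) follows.

In case (b), consider the function $h(v)=\sum b_i\,\xi(\a_i(v))\ge0$ on $\Gamma$. We have $h(o)=0$. By (\ref{slope}), its slope along $e$ is minus the degree of $\sum b_iL_i$ on $C_e$. This degree is non-negative, since $C_e$ specializes to a curve in $X$, and $F$ is nef. Hence $h=0$. By $(*)$, $\a_i=0$ on $\Gamma$ for every bad $D_i$. So for such $i$, the bundle $L_i$ has degree $0$ on each component of the generic curve, and therefore on its quotient. Thus $K\cdot\bar A=\sum a_i\,L_i\cdot\bar d=0$.

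\medskip

{\tt The dimension.} Take a general closed point of $V$, and split the log structure of $\hat Y$ at its image. By (\ref{restr}), this gives on each component $C_v$ a rational section $\sigma_{i,v}$ of $f^*L_i$, whose orders at the special points are the outgoing slopes of $\a_i$, and which has no other zeroes or poles. It also gives, for each node $e$, a non-zero vector $\mu_e\in T_e\otimes T'_e$ in the product of the tangent lines to the two branches. These data have three properties.
\begin{itemize}
\item The leading coefficient of $\sigma_{i,o}$ at $x_0$ is $e_it^{r_i}$.
\item For an edge $e$ from $v$ to $v'$, the leading coefficient of $\sigma_{i,v'}$ at the node equals that of $\sigma_{i,v}$ times $\mu_e^{u_{e,i}}$.
\item On $C_v$ we have $s_i=\sigma_{i,v}$ if $\a_i(v)=0$, and $s_i=0$ otherwise.
\end{itemize}

The splitting need not be $g$-invariant, so we take norms. Let $\hat\sigma$ and $\hat\mu$ be the products of the $k$ translates of $\sigma$ and $\mu$ by the powers of $g$. The slopes and the sections $s_i$ are invariant. Hence $\hat\sigma$ and $\hat\mu$ have the same three properties, with $(e_it^{r_i})^k$ and $s_i^k$ in place of $e_it^{r_i}$ and $s_i$.

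Being invariant, the norms descend to $\bar C$. There the divisors of the $\hat\sigma_{i,v}$ are supported at the special points and are fixed by the discrete data, while
\[ \hat\mu_e\in\bar T_e^{\,k/m_e}\otimes(\bar T_e')^{k/m'_e}. \]
Here $\bar T_e,\bar T'_e$ are the tangent lines at the node of $\bar C$, and $m_e,m'_e$ are the ramification indices of $C\to\bar C$ on the two branches.

Let $\cS$ be the stack of prestable maps $\bar f:\bar C\to\PP$ with $\bar f(x_0)=z$, with the dual tree $\Gamma/\langle g\rangle$ and the given degrees of components, equipped with arbitrary non-zero vectors $\hat\mu_e$. Each node imposes one condition and carries one parameter, so
\[ \dim\cS=\dim W_{\bar d}. \]
From a point of $\cS$ and a value $t\ne0$, the first two properties determine all $\hat\sigma_{i,v}$. The third one then produces sections of $\bar f^*L_i^k(kr_ix_0)$. For the points coming from $V$ these sections are $s_i^k$, and they determine the $s_i$ up to finitely many choices.

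Put $\xi_e=\sum_{j=0}^{k-1}\xi(\ell_{g^je})>0$, and let $\zeta\in\CC^\times$ act on $\cS$ by $\hat\mu_e\mapsto\zeta^{\xi_e}\hat\mu_e$. This multiplies $\hat\sigma_{i,v}$ by $\zeta$ to the power
\[ \sum_{e\in[o,v]}u_{e,i}\,\xi_e=\sum_{j=0}^{k-1}\xi(\a_i(g^jv)), \]
which is zero whenever $\a_i(v)=0$. So the action does not change the sections produced. The stack $[\cS/\CC^\times]$ has dimension $\dim W_{\bar d}-1$, and $t$ adds one parameter. Therefore (\ref{dim}) follows once we know that $[\cS/\CC^\times]$ has finite stabilizers.

The root of $\bar C$ is stable, as it has three marked points. The leaves are images of leaves of $C$, and so $\bar f$ is non-constant on them. Thus an unstable component $v$ has exactly two nodes. An infinitesimal automorphism of it has an eigenvalue $c_v$ at the node facing the root, and $-c_v$ at the other one. Put $c_v=0$ on stable components. Together with an element $c$ of the Lie algebra of $\CC^\times$, such an automorphism preserves $\hat\mu$ if and only if
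\[ c\,\xi_e-\frac{k}{m_e}\,c_v+\frac{k}{m'_e}\,c_{v'}=0 \]
for every edge $e$ from $v$ to $v'$.

The tree has at least one edge, since $g\ne1$ and $g$ is the identity on $C_o$. If $c\ne0$, rescale so that $c=-1$. Starting from $c_o=0$, we then get $c_v>0$ at all other vertices, which is impossible at a leaf. So $c=0$, and the same equations give $c_v=0$ for all $v$. This proves (\ref{dim}), and with it Theorem 1.

\end{document}
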